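\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ty}{\infty}
\newcommand{\KK}{{\cal K}}
\newcommand{\UU}{{\cal U}}
\newcommand{\VV}{{\cal V}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of stabilization for the bilinear Schr\"odinger equation}
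\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We give a short proof of Nersesyan's theorem on
feedback stabilization of the ground state of the Schr\"odinger equation.
Averaging a finite trigonometric sum bounds each excited mode in terms of the
control, and the control is square integrable. No limit set, invariance
principle or continuity property of the closed-loop flow is needed. The proof
gives convergence of the whole trajectory, for all values of the parameters.
We deduce approximate controllability. We also prove the almost sure growth of
Sobolev norms under random forcing by a separate argument, which applies to
every non-constant coupling potential.}

\tableofcontents

\section{Introduction}

Let $D\subset\R^m$ be a smooth bounded domain and let
$V,Q\in C^\ty(\overline D,\R)$. This paper concerns the system
\begin{align}
i\dot z&=-\Delta z+V(x)z+v(t)Q(x)z,\quad x\in D,\label{E:eq}\\
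z|_{\partial D}&=0,\label{E:bc}\\
z(0,x)&=z_0(x),\label{E:ic}
\end{align}
driven by a real control $v$. Under a coupling and non-resonance hypothesis
(Condition~\ref{C:p}), Nersesyan \cite[Theorem~3.3]{N} showed that an explicit
feedback $v=u(z)$ brings the solution to the ground state, weakly in $H^2$ and
along a sequence of integer times. From this he derived approximate
controllability and the growth of Sobolev norms for random $v$. Our purpose is
to give a simpler proof of that theorem.

We begin with the earlier work. Exact controllability fails in $H^2$ by a
theorem of Ball, Marsden and Slemrod \cite{BMS}, but Beauchard \cite{B} obtained
it locally in smoother spaces for a one-dimensional model. Approximate
controllability by open-loop controls is proved in \cite{CMSB,BCCS} by geometric
methods, in \cite{Ch} by averaging, and in \cite{N2} by a variational argument.
These results do not describe the closed-loop system, whose design goes back to
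finite-dimensional work such as \cite{BCMR}. The closest paper to ours is that
of Beauchard and Nersesyan \cite{BN}, who proved convergence of the whole
closed-loop trajectory. The proofs in \cite{N} and \cite{BN} have the same four
parts:
\begin{enumerate}
\item[(a)] the Lyapunov identity, obtained first for $H^4$ solutions;
\item[(b)] continuity of the nonlinear flow in the weak topology of $H^2$;
\item[(c)] a description of the trajectories on which the feedback vanishes, by
a uniqueness lemma applied to a double series of exponentials;
\item[(d)] an argument on the weak $\omega$-limit set, by minimization in
\cite{N} and by LaSalle's principle in \cite{BN}.
\end{enumerate}

Our main result, Theorem~\ref{T:stab}, contains both \cite[Theorem~3.3]{N} and
the theorem of \cite{BN}, with the same feedback. In its proof, (a) reduces to
the chain rule, and (b), (c), (d) are replaced by one inequality. Let $a_j(t)$
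be the coefficients of $z(t)$ in the eigenbasis of $-\Delta+V$. For $N\ge j\ge2$
and $T\ge1$ the inequality has the form
\begin{equation}\label{E:intro}
|a_1(t)a_j(t)|\le C_j\,\e_N+C_{j,N}\Big(\frac1T+\int_t^{t+T}|v(s)|\,\dd s\Big),
\qquad \e_N\to0.
\end{equation}
The reason is as follows. Up to an error of order $\e_N$, the feedback depends
only on the first $N$ modes. Along the free evolution it is then a trigonometric
polynomial, one of whose coefficients is a non-zero multiple of
$a_1\overline{a_j}$. A time average picks out that coefficient. Since
$v\in L^2(0,\ty)$ and $|a_1|$ stays away from zero, \eqref{E:intro} gives
$a_j(t)\to0$, which proves the theorem.

Several ingredients are borrowed. The Lyapunov function, the feedback, the
cancellation of its highest-order term and the use of time reversal come from
\cite{N}. That paper also uses a time average, for part (c). Comparing the
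closed-loop and free motions on a window $[t,t+T]$ is standard in the
stabilization theory started by Ball and Slemrod \cite{BS}; see \cite{AO,O},
where it is combined with an assumed observability inequality, or with weak
limits and an assumed uniqueness property. Approximating a compact observable
by one of finite rank before averaging is familiar from the RAGE theorem
\cite{RS}. Our contribution is to truncate and average along the trajectory
itself, so that no limiting trajectory has to be constructed or identified.

We also recover the two consequences drawn in \cite{N} for the linear equation.
Theorem~\ref{T:con} gives approximate attainability of the ground state from all
initial data, and approximate controllability at integer times with small
controls. Theorem~\ref{T:growth} gives the growth of Sobolev norms. Its proof
uses neither stabilization nor any spectral hypothesis. It combines the Markov
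argument of \cite{N} with elliptic unique continuation and with short pulses,
which Duca and Nersesyan \cite{DN} used for the same purpose on the torus. It
gives no growth rate; see \cite{EKS} for rates in a one-dimensional model. We do
not revisit the genericity results or the nonlinear equation treated in~\cite{N}.

\bigskip\noindent\textbf{Notation}

\medskip\noindent
We write $\lag\cdot,\cdot\rag$ for the scalar product of $L^2=L^2(D,\C)$, linear
in the first argument, $\|\cdot\|$ for its norm and $S$ for its unit sphere. The
norm of $H^s=H^s(D)$ is $\|\cdot\|_s$, and $|Q|_\ty=\max|Q|$. The operator
$A=-\Delta+V$ is self-adjoint with domain $E=H^2\cap H^1_0$. We give $E$ the
scalar product $(z,w)_E=\lag z,w\rag+\lag Az,Aw\rag$, whose norm is equivalent to
$\|\cdot\|_2$ by elliptic regularity. Let $\la_1\le\la_2\le\dots$ be the
eigenvalues of $A$ and $\{e_j\}$ an orthonormal basis of real eigenfunctions. Set
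$$
a_j(z)=\lag z,e_j\rag,\qquad Pz=z-a_1(z)e_1,\qquad
\Pi_Nz=\sum_{j\le N}a_j(z)e_j.
$$
Statements of \cite{N} are numbered as in its arXiv version.

\section{Preliminaries}

The group $e^{itA}$ is unitary on both $L^2$ and $E$, and multiplication by $Q$
is bounded on both. The substitution $y=e^{itA}z$ turns
\eqref{E:eq}--\eqref{E:ic} into
\begin{equation}\label{E:y}
\dot y=-iv(t)Q_ty,\qquad y(0)=z_0,\qquad Q_t:=e^{itA}Qe^{-itA}.
\end{equation}
The operators $Q_t$ are strongly continuous in $t$ and uniformly bounded, on
$L^2$ and on $E$. Thus \eqref{E:y} is an ordinary differential equation in either
space. Its integral form is the usual definition of a solution of
\eqref{E:eq}--\eqref{E:ic}.

\begin{lemma}\label{L:wp}
Let $X=L^2$ or $X=E$. For $z_0\in X$ and $v\in L^1_{loc}([0,\ty),\R)$, there is
exactly one solution $z(t)=\UU_t(z_0,v)$ in $C([0,\ty),X)$, and $z(t)\in X$
depends continuously on $v\in L^1(0,t)$. The map $\UU_t(\cdot,v)$ is a linear
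isometry of $L^2$, and for $z,z'\in S$,
\begin{equation}\label{E:lip}
\|\UU_t(z,v)-\UU_t(z',v')\|\le\|z-z'\|+|Q|_\ty\int_0^t|v-v'|\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Picard iteration and Gronwall's inequality for the linear equation \eqref{E:y}
give existence, uniqueness and continuity. As $Q_t$ is self-adjoint in $L^2$, the
norm $\|y\|$ is constant, and two solutions on $S$ satisfy
$\frac{\dd}{\dd t}\|y-y'\|^2\le2|Q|_\ty|v-v'|\,\|y-y'\|$. This gives
\eqref{E:lip}.
\end{proof}

\section{Controllability of the Schr\"odinger equation}

\subsection{Stabilization result}

Fix $\alpha,\de>0$. The Lyapunov function and the feedback of \cite{N} are
\begin{align}
\VV(z)&=\alpha\|APz\|^2+1-|a_1(z)|^2,\qquad z\in S\cap E,\label{E:V}\\
u(z)&=-\de\Im\big(\alpha\lag AP(Qz),APz\rag-\lag Qz,e_1\rag\lag e_1,z\rag\big),
\qquad z\in E.\label{E:u}
\end{align}
Both come from one bounded Hermitian form on $E$, namely
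$$
\ell(z,w)=\alpha\lag APz,APw\rag+\lag Pz,Pw\rag
=\sum_{p\ge1}\ell_p\,a_p(z)\overline{a_p(w)},
$$
where $\ell_1=0$ and $\ell_p=1+\alpha\la_p^2$ for $p\ge2$. Indeed,
$\|Pz\|^2=1-|a_1(z)|^2$ on $S$, and $\lag Qz,z\rag$ is real, so
\begin{equation}\label{E:form}
\VV(z)=\ell(z,z),\qquad u(z)=-\de\Im\ell(Qz,z).
\end{equation}
For $z\in S\cap E$, definition \eqref{E:V} gives
\begin{equation}\label{E:bounds}
\|z\|_E^2\le1+\la_1^2+\alpha^{-1}\VV(z),\qquad |a_1(z)|^2\ge1-\VV(z).
\end{equation}
The closed-loop problem is
\begin{equation}\label{E:cl}
i\dot z=Az+u(z)Qz,\qquad z(0)=z_0.
\end{equation}

\begin{proposition}\label{P:cl}
For $z_0\in S\cap E$, problem \eqref{E:cl} has exactly one solution in
$C([0,\ty),E)$. It stays on $S$ and satisfies
\begin{equation}\label{E:diss}
\VV(z(t))+\frac2\de\int_0^tu(z(s))^2\,\dd s=\VV(z_0).
\end{equation}
\end{proposition}

\begin{proof}
The equation for $y=e^{itA}z$ is $\dot y=-iu(e^{-itA}y)Q_ty$. Its right-hand side
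is continuous from $\R\times E$ to $E$, and Lipschitz in $y$ on bounded sets,
uniformly in $t$. So there is a unique maximal solution, of class $C^1$ with
values in $E$, and it is global if it is bounded. It stays on $S$ by
Lemma~\ref{L:wp}. The form $\ell$ is invariant under $e^{itA}$, whence
$$
\frac{\dd}{\dd t}\VV(z)=2\Re\ell(\dot y,y)=2u(z)\Im\ell(Qz,z)=-\frac2\de u(z)^2.
$$
This proves \eqref{E:diss}, and the solution is bounded by \eqref{E:bounds}.
\end{proof}

We use the hypothesis of \cite{N}.

\begin{condition}\label{C:p}\leavevmode
\begin{enumerate}
\item[(i)] None of the numbers $\lag Qe_1,e_j\rag$, $j\ge1$, is zero.
\item[(ii)] If $j\ge2$ and $\la_1-\la_j=\la_p-\la_q$, then $\{p,q\}=\{1,j\}$.
\end{enumerate}
\end{condition}

Taking $p=q$ in (ii) shows that $\la_j\ne\la_1$ for $j\ge2$. This excludes
$(p,q)=(j,1)$, and therefore
\begin{equation}\label{E:nr}
\la_1-\la_j\ne\la_p-\la_q\qquad\text{for }j\ge2,\ (p,q)\ne(1,j).
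\end{equation}

\begin{theorem}\label{T:stab}
Assume Condition~\ref{C:p}. Let $\alpha,\de>0$ be arbitrary and let
$z_0\in S\cap E$ satisfy $\VV(z_0)<1$. Then the solution of \eqref{E:cl} satisfies
$$
Pz(t)\rightharpoonup0\ \text{ in }H^2,\qquad|a_1(z(t))|\to1
\qquad\text{as }t\to\ty.
$$
In particular, there are integers $k_n\to\ty$ and $c\in\C$, $|c|=1$, such that
$z(k_n)\rightharpoonup ce_1$ in $H^2$.
\end{theorem}

The proof is in Subsection~\ref{S:proof} and uses (i) only for $j\ge2$. The last
assertion is \cite[Theorem~3.3]{N}, with an empty exceptional set of values of
$\alpha$. (That this set can be taken empty is also visible in the computation
of \cite[Section~2.2]{N2}.)

\subsection{Approximate controllability}

For $d>0$, let $C_d$ consist of the functions $v\in C^\ty([0,\ty),\R)$ with
$\sup|v|<d$. We derive the following result as in \cite{N}, adding a step that
adjusts the phase $c$ at integer times. It is not used in the proof of
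Theorem~\ref{T:stab}.

\begin{theorem}\label{T:con}
Assume Condition~\ref{C:p} and let $d>0$.
\begin{enumerate}
\item[(i)] For every $z_0\in S\cap E$ there are integers $k_n\ge1$ and controls
$v_n\in C_d$ such that $\UU_{k_n}(z_0,v_n)\rightharpoonup e_1$ in $H^2$.
\item[(ii)] For all $z_0,z_1\in S$ and $\e>0$ there are an integer $k\ge1$ and a
control $v\in C_d$ such that $\|\UU_k(z_0,v)-z_1\|<\e$.
\end{enumerate}
\end{theorem}

\begin{proof}
By mollification and Lemma~\ref{L:wp}, it is enough to find piecewise continuous
controls with $\sup|v|<d$. Such controls can be concatenated.

\medskip\textbf{Step 1.} Given $|c|=1$, we find constants $\mu_n\to0$ with
$\UU_n(ce_1,\mu_n)\to e_1$ in $L^2$. Put $\kappa=\lag Qe_1,e_1\rag\ne0$. Since
$\la_1$ is simple, there is $h\in E$ with $(A-\la_1)h=(\kappa-Q)e_1$. For
$\mu\in\R$,
$$
(A+\mu Q-\la_1-\mu\kappa)(e_1+\mu h)=\mu^2(Q-\kappa)h,
$$
so Duhamel's formula gives
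$$
\|\UU_n(e_1,\mu)-e^{-in(\la_1+\mu\kappa)}e_1\|
\le2|\mu|\,\|h\|+n\mu^2\|(Q-\kappa)h\|.
$$
Choose $|\mu_n|\le\pi/(n|\kappa|)$ with $e^{in(\la_1+\mu_n\kappa)}=c$.

\medskip\textbf{Step 2.} Let $z_0\in S\cap E$ and $a_1(z_0)\ne0$. Take $\alpha$ so
small that $\VV(z_0)<1$. By \eqref{E:bounds} and \eqref{E:diss}, the solution of
\eqref{E:cl} is bounded in $E$ uniformly in $\de$. Hence $\sup_t|u(z(t))|<d$ for
small $\de$. Theorem~\ref{T:stab} gives $z(k_n)\to ce_1$ in $L^2$, and then
$w_n:=\UU_n(z(k_n),\mu_n)\to e_1$ in $L^2$ by Step~1. The sequence $w_n$ is
bounded in $E$, because $\|(A+\mu_nQ)w_n\|=\|(A+\mu_nQ)z(k_n)\|$. This proves (i)
when $a_1(z_0)\ne0$.

\medskip\textbf{Step 3.} Such data are dense in $S$. By \eqref{E:lip}, every point
of $S$ can therefore be steered into the open $L^2$-ball of radius $\e/2$ about
$e_1$ in integer time. Do this for $z_0$ and for $\bar z_1$, and write
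$w=\UU_k(\bar z_1,v)$ for the second endpoint. Conjugating the equation and
reversing time gives $\UU_k(\bar w,v(k-\cdot))=z_1$. As $e_1$ is real, $\bar w$
lies in the same ball. So the control for $z_0$, followed by $v(k-\cdot)$,
proves~(ii).

Finally, by (ii) and Lemma~\ref{L:wp}, any $z_0\in S\cap E$ can be steered in
integer time to a point of $S\cap E$ with $a_1\ne0$. Step~2 then gives (i) in
general.
\end{proof}

\subsection{Proof of Theorem \ref{T:stab}}\label{S:proof}

Write $v(t)=u(z(t))$ and $a_j(t)=a_j(z(t))$. By \eqref{E:bounds} and
\eqref{E:diss},
\begin{equation}\label{E:three}
v\in L^2(0,\ty),\qquad M:=\sup_t\|z(t)\|_E^2<\ty,\qquad\inf_t|a_1(t)|>0.
\end{equation}

\textbf{Step 1. Truncation.} On $E$ we have $AQ=QA+R$, where
$Rw=-2\nabla Q\cdot\nabla w-(\Delta Q)w$. Since $\lag QAw,Aw\rag$ is real,
\eqref{E:u} reads $u(w)=\Im(Kw,w)_E$, where the operator $K$ on $E$ is defined by
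$$
(Kw,w')_E=-\de\alpha\lag Rw,Aw'\rag
+\de(1+\alpha\la_1^2)\lag Qw,e_1\rag\lag e_1,w'\rag.
$$
We have $\|Kw\|_E\le C\|w\|_1$, so $K$ is compact by Rellich's theorem. The
$\Pi_N$ are orthogonal projections in $E$ that converge strongly to the identity.
Hence the operator norm $\e_N$ of $K-\Pi_NK\Pi_N$ tends to zero, and
$u_N(w):=u(\Pi_Nw)$ satisfies
\begin{equation}\label{E:trunc}
|u(w)-u_N(w)|\le\e_N\|w\|_E^2.
\end{equation}
By \eqref{E:form},
\begin{equation}\label{E:uN}
u_N(w)=\sum_{p,q\le N}b_{pq}\,a_p(w)\overline{a_q(w)},\qquad
b_{pq}=\frac{i\de}2(\ell_q-\ell_p)\lag Qe_p,e_q\rag.
\end{equation}
In particular, $u_N$ is Lipschitz on $S$ for the $L^2$ norm, and $b_{1j}\ne0$ for
$j\ge2$ by Condition~\ref{C:p}\,(i).

\medskip\textbf{Step 2. Averaging.} Let $N\ge j\ge2$ and $T\ge1$. Below, $C_N$
denotes constants independent of $t$ and $T$. By \eqref{E:uN},
$$
e^{i(\la_1-\la_j)s}u_N(e^{-isA}z(t))
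=\sum_{p,q\le N}b_{pq}\,a_p(t)\overline{a_q(t)}\,e^{i(\la_1-\la_j-\la_p+\la_q)s}.
$$
By \eqref{E:nr}, only the term $(p,q)=(1,j)$ of this finite sum has frequency
zero. Taking the mean over $s\in[0,T]$, we obtain
$$
|b_{1j}a_1(t)a_j(t)|\le\frac{C_N}T+\frac1T\int_0^T|u_N(e^{-isA}z(t))|\,\dd s.
$$
For $0\le s\le T$, estimate \eqref{E:lip} gives
$\|e^{-isA}z(t)-z(t+s)\|\le|Q|_\ty\int_t^{t+T}|v|$. By the Lipschitz property of
$u_N$ and \eqref{E:trunc}, the integrand above is thus at most
$|v(t+s)|+M\e_N+C_N\int_t^{t+T}|v|$. Therefore
\begin{equation}\label{E:key}
|b_{1j}a_1(t)a_j(t)|\le M\e_N+C_N\Big(\frac1T+\int_t^{t+T}|v(s)|\,\dd s\Big).
\end{equation}

For fixed $T$ the integral tends to zero as $t\to\ty$, because $v\in L^2(0,\ty)$.
Take the upper limit as $t\to\ty$, then let $T\to\ty$, and then $N\to\ty$. In view
of \eqref{E:three}, we get $a_j(t)\to0$ for every $j\ge2$. As $Pz(t)$ is bounded
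in $E$, it tends to zero weakly in $H^2$, hence strongly in $L^2$. Consequently
$|a_1(t)|^2=1-\|Pz(t)\|^2\to1$. For the last assertion, choose integers
$k_n\to\ty$ along which $a_1(k_n)$ converges.\qed

\section{Application to the randomly forced equation}

\subsection{Growth of Sobolev norms}

We now take for $v$ the random process $\beta$ given by $\beta(k+t)=\eta_k(t)$
for integers $k\ge0$ and $0\le t<1$.

\begin{condition}\label{C:c}
The $\eta_k$ are independent random elements of $L^2([0,1],\R)$ with a common
law, and this law gives positive mass to every open ball.
\end{condition}

This covers the noise of \cite[Condition~4.6]{N}. There
$\eta_k=\sum_jb_j\xi_{jk}g_j$, where $\{g_j\}$ is an orthonormal basis, $b_j>0$,
$\sum b_j^2<\ty$, and the $\xi_{jk}$ are independent, with positive densities and
$\E\xi_{jk}^2=1$. Indeed, given $g\in L^2([0,1],\R)$ and $\e>0$, choose $n$ so
large that the tail of $g$ beyond $n$ has norm less than $\e$, and so does that
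of $\eta_k$ with positive probability (Chebyshev's inequality). Independently,
the first $n$ terms of $\eta_k$ are within $\e$ of those of $g$ with positive
probability.

\begin{theorem}\label{T:growth}
Assume that $Q$ is not constant and that Condition~\ref{C:c} holds. Let $s>0$ and
$z\in H^s\setminus\{0\}$, and put $\|w\|_s=\ty$ for $w\notin H^s$. Then
$$
\pP\Big\{\limsup_{k\to\ty}\|\UU_k(z,\beta)\|_s=\ty\Big\}=1.
$$
\end{theorem}

If $\lag Qe_1,e_2\rag\ne0$, then $Q$ is not constant. So this theorem contains
\cite[Theorem~4.7]{N}.

\subsection{Proof of Theorem \ref{T:growth}}

We use the following case of the unique continuation theorem (see \cite{JK}): if
$f\in H^2$ solves $-\Delta f+Wf=0$ in the connected open set $D$, with $W$ bounded,
and $f$ vanishes on a ball, then $f=0$. Under Condition~\ref{C:p} this is not
needed, since Step~1 below then follows from Theorem~\ref{T:con}\,(ii) and the
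non-compactness of $S$.

By linearity we may assume $z\in S$. Let $\KK\subset S$ be compact in $L^2$.

\medskip\textbf{Step 1.} We claim that for each $y\in S$ there are an integer
$k\ge1$ and $v\in L^2(0,k)$ with $\UU_k(y,v)\notin\KK$. Suppose this fails for
some $y$. Fix $t\ge0$ and an integer $k>t$, and put $w=e^{-itA}y$. For
$\theta\in\R$ and small $\e>0$, the control equal to $\theta/\e$ on $[t,t+\e]$ and
to zero elsewhere gives
$$
e^{-i(k-t-\e)A}e^{-i(\e A+\theta Q)}w\in\KK.
$$
For $f\in E$, Duhamel's formula yields
$$
\|e^{-i(\e A+\theta Q)}f-e^{-i\theta Q}f\|
\le\e\max_{0\le\tau\le1}\|Ae^{-i\tau\theta Q}f\|.
$$
By density, $e^{-i(\e A+\theta Q)}\to e^{-i\theta Q}$ strongly in $L^2$ as
$\e\to0$. Hence all the functions $e^{-i\theta Q}w$ lie in the compact set
$e^{i(k-t)A}\KK$.

Fix a ball $B\subset D$ on which $\nabla Q$ does not vanish. Then
$\int_Be^{-i\theta Q}\varphi\,\dd x\to0$ as $\theta\to\ty$. This follows by
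integration by parts for $\varphi\in C_0^\ty(B)$, and by density for
$\varphi\in L^1(B)$. Thus $e^{-i\theta Q}w\to0$ weakly in $L^2(B)$, and by
compactness strongly. Since $|e^{-i\theta Q}w|=|w|$, we have shown that
$e^{-itA}y=0$ on $B$ for every $t\ge0$.

For any $\la\in\R$, the means $T^{-1}\int_0^Te^{i\la t}e^{-itA}y\,\dd t$ converge
in $L^2$, as $T\to\ty$, to the projection of $y$ onto $\ker(A-\la)$. This
projection vanishes on $B$, hence on $D$. So $y=0$, a contradiction.

\medskip\textbf{Step 2.} For $y\in\KK$, take $k,v$ from Step~1, and let $2\rho>0$
be the distance from $\UU_k(y,v)$ to $\KK$. The event
$|Q|_\ty\|\beta-v\|_{L^1(0,k)}<\rho$ has positive probability by
Condition~\ref{C:c}. On this event, \eqref{E:lip} gives
$\UU_k(y',\beta)\notin\KK$ for all $y'\in S$ with $\|y'-y\|<\rho$. Covering $\KK$
by finitely many such balls, we find $n\ge1$ and $p>0$ such that
$$
\pP\{\UU_k(y,\beta)\in\KK\text{ for }1\le k\le n\}\le1-p
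\qquad\text{for all }y\in\KK.
$$
The $\eta_k$ are independent and identically distributed, so for all integers
$l,r\ge0$,
$$
\pP\{\UU_k(z,\beta)\in\KK\text{ for }l\le k\le l+rn\}\le(1-p)^r.
$$
Thus, almost surely, $\UU_k(z,\beta)\notin\KK$ for infinitely many $k$. Apply this
to the $L^2$-closures of the sets $\{w\in S:\|w\|_s\le L\}$, $L=1,2,\dots$, which
are compact by Rellich's theorem. The theorem follows.\qed

\end{document}
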